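# Accidentally light scalars with five-loop masses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Accidents are scalars that are massless at tree level although they are not Goldstone bosons of any symmetry of the potential. In the known minimal models they become massive at one loop, and it has been asked whether a stronger suppression is possible. We show that it is, with a single real scalar in the spinor representation of a global Spin(17). The most general renormalisable potential has at least 102 accidentally flat directions, and they stay exactly flat through four loops for all positive couplings. After coupling the model to fermions, we find a vacuum whose accidents acquire a positive mass at exactly five loops. We also give a fully gauged model, with more fields, for every loop order $L\ge2$.

## 1 Introduction

Consider a renormalisable theory in four dimensions whose scalar potential is the most general one allowed by a symmetry group $G$. After spontaneous symmetry breaking, one expects the Nambu-Goldstone bosons (NGBs) to be the only massless scalars at tree level. More massless modes arise if the potential has a continuous symmetry larger than $G$ [1], and sometimes even if it does not [2, 3]. Brümmer, Ferrante, Frigerio and Hambye called modes of the last kind *accidents*. They found them in models with one multiplet: a five-plet of SU(2) or a ten-plet of SU(3), each carrying a U(1) charge [4, 5].

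In those models the heavy masses vary along the flat directions, so the Coleman-Weinberg potential [6] gives the accidents a one-loop mass. Refs. [4, 5] leave open whether there are models in which the mass first appears at two loops or beyond. Accidents have since been applied to inflation [7], and counted in further representations, including non-Abelian and nested examples [8].

Multi-loop suppression is familiar in two other settings. Pseudo-moduli can stay massless at one loop when they are decoupled from supersymmetry breaking at that order [9, 10]. In collective breaking, a symmetry is violated only by the product of several couplings [11, 12]. To our knowledge, no such suppression has been found for the accidents of a single irreducible multiplet.

In this paper we answer the question of Refs. [4, 5].

- In Sec. 2 we study one real scalar in the $\mathbf{256}$ of Spin(17). There is no supersymmetry and no extra discrete symmetry, and a single coupling breaks SO(256) to Spin(17). The effective potential is constant on the tree-level vacuum manifold **through four loops**.
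- In Sec. 3 we add $N_f$ fermion flavours. Four-loop flatness persists. For large enough $N_f$ there is a local minimum preserving $\mathrm{SU}(5)\times G_2$, whose 140 accidents get their mass at **exactly five loops**. We compute this mass at leading order in $N_f$.
- In Sec. 4 we use collective breaking to build, for each $L\ge2$, a fully gauged model whose accident gets its mass at **exactly $L$ loops**.

Two algebraic calculations are given in the appendices.

## 2 A model with multi-loop accidents: the Spin(17) spinor

### 2.1 Potential and tree-level spectrum

Let $\Gamma_1,\dots,\Gamma_{17}$ be real symmetric $256\times256$ matrices with

$$\{\Gamma_i,\Gamma_j\}=2\delta_{ij},\qquad \Gamma_1\Gamma_2\cdots\Gamma_{17}=\mathbb 1 .$$

We write $\Gamma_{i_1\dots i_k}$ for antisymmetrised products. They are symmetric matrices for $k\equiv0,1$ and antisymmetric for $k\equiv2,3 \pmod 4$. Rank $k$ is dual to rank $17-k$. The $\Gamma_{ij}$ generate $G=\mathrm{Spin}(17)$, which we take to be a global symmetry.

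For a real scalar $\psi\sim\mathbf{256}$, define

$$S=\psi^T\psi,\qquad A_i=\psi^T\Gamma_i\psi,\qquad A^2=A_iA_i .$$

This representation has very few invariants of low degree. We prove in App. A that

> *every $G$-invariant polynomial in $\psi$ of degree at most six is a linear combination of*
> $$1,\quad S,\quad S^2,\quad A^2,\quad S^3,\quad SA^2. \tag{1}$$

The most general renormalisable potential is therefore

$$V=-\frac{\mu^2}{2}S+\frac{\lambda}{4}S^2+\frac{\delta}{4}A^2 . \tag{2}$$

We take $\mu^2,\lambda,\delta>0$.

The continuous symmetry of $V$ is exactly $G$. To see this, note that $\mathfrak{so}(256)$ is the sum of four inequivalent irreducible representations of $G$, spanned by the products of rank 2, 3, 6 and 7. The symmetry algebra is a sum of some of these and contains rank 2. Commutators connect the other three:

- two disjoint products of rank 3 give rank 6;
- two products of rank 6 sharing one index give rank 10, dual to rank 7;
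- two disjoint products of rank 7 give rank 14, dual to rank 3.

Any enlargement of $\mathfrak{so}(17)$ is thus all of $\mathfrak{so}(256)$. This is excluded, because $A^2$ is not constant on spheres.

The potential is minimised on

$$M=\{\psi:\ S=v^2,\ A_i=0\},\qquad v^2=\mu^2/\lambda . \tag{3}$$

Explicit points of $M$ are given in Sec. 2.3. In geometry, $M$ is known as a focal manifold of the isoparametric hypersurfaces of Ferus, Karcher and Münzner [13].

At any $\psi_0\in M$, the Clifford relations imply that the 18 vectors $\psi_0/v$ and $\Gamma_i\psi_0/v$ are orthonormal. Hence $M$ is smooth, of dimension 238, and

$$\Pi_\lambda=\frac{\psi_0\psi_0^T}{v^2},\qquad \Pi_\delta=\frac{\Gamma_i\psi_0\,\psi_0^T\Gamma_i}{v^2} \tag{4}$$

are orthogonal projectors. The scalar mass matrix is

$$\mathcal M^2=m_\lambda^2\,\Pi_\lambda+m_\delta^2\,\Pi_\delta,\qquad m_\lambda^2=2\lambda v^2,\quad m_\delta^2=2\delta v^2 . \tag{5}$$

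There are 238 massless scalars, while $\dim G=136$. Every vacuum therefore has **at least 102 accidents**.

In contrast with the models of Ref. [4], the spectrum is the same at every point of $M$. The one-loop potential is then flat. We now show that the flatness extends three orders further.

### 2.2 Flatness through four loops

Integrating out the heavy fields gives a sigma model with target $M$ and a potential

$$U(\psi_0)=\sum_L U^{(L)}(\psi_0),$$

where $L$ counts loops. This is the effective potential extremised over the 18 heavy directions. Diagrammatically, $U^{(L)}$ is the sum of connected $L$-loop vacuum graphs in the constant background $\psi_0$, in which any one-particle-reducible line is heavy.

We use dimensional regularisation, which also regulates the infrared singularities of individual graphs with massless lines [14]. Loops of the low-energy theory are scaleless unless a non-constant term of $U$ is inserted. The leading accident mass is therefore given by the Hessian of the first non-constant $U^{(L)}$. Our main result is that

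> *for all $\mu^2,\lambda,\delta>0$, the functions $U^{(1)},\dots,U^{(4)}$ are constant on $M$.* (6)

The proof works graph by graph and uses no property of the momentum integrals.

**Separating the group factors.** The Euclidean propagator is

$$\Delta(p)=\frac{\mathbb 1-\Pi_\lambda-\Pi_\delta}{p^2}+\frac{\Pi_\lambda}{p^2+m_\lambda^2}+\frac{\Pi_\delta}{p^2+m_\delta^2}. \tag{7}$$

Each Feynman graph is thus a finite sum of terms of the form (momentum integral) × (group factor), and the integrals do not depend on $\psi_0\in M$.

Draw each group factor as a network. Its trivalent vertices are the matrices $\Gamma_i$, its univalent vertices are the spinors $\psi_0$, and its edges are contracted spinor or vector indices. By Eqs. (2) and (4), every Feynman vertex and every propagator is replaced by a network without cycles. This also holds for counterterms, which have the form of the original Lagrangian. The number $\ell$ of independent cycles in the network of an $L$-loop graph therefore satisfies $\ell\le L$.

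**Eliminating the spinor indices.** The spinor edges form open chains $\psi_0^T\Gamma_{i_1}\cdots\Gamma_{i_r}\psi_0$ and closed traces. Shrink each chain or trace to a node. This does not increase $\ell$, and leaves only vector edges.

The Clifford algebra expands an open chain into products of Kronecker deltas with one of the forms

$$F^{(k)}_{i_1\dots i_k}=\psi_0^T\Gamma_{i_1\dots i_k}\psi_0 .$$

It expands a trace into Kronecker deltas, possibly multiplied by the rank-17 tensor $\varepsilon$. Each delta detaches two legs from a node and joins them to each other. This adds one (bivalent) vertex and at most one connected component, so again $\ell$ does not increase. Closed vector loops give factors of 17.

**Counting nodes.** On $M$ we have $F^{(0)}=v^2$ and $F^{(1)}=0$. In addition, $F^{(2)}=F^{(3)}=0$ identically, because these products are antisymmetric matrices. So every node that still has legs has $k\ge4$ of them. A connected component with $N$ such nodes has $\frac12\sum_n k_n$ edges, and its number of cycles is

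$$1+\sum_{n=1}^N\Big(\frac{k_n}{2}-1\Big)\ \ge\ N+1 . \tag{8}$$

For $L\le4$ this forces $N\le3$. Each node is at most quadratic in $\psi_0$, so every component is a $G$-invariant polynomial of degree at most six. By Eq. (1) it is a polynomial in $S$ and $A^2$, hence constant on $M$. This proves statement (6).

At five loops, Eq. (8) allows one new possibility: a component with four nodes, all equal to $F^{(4)}$. Up to a constant, $U^{(5)}$ is therefore an invariant polynomial of degree eight.

Its non-constant part is finite. Ultraviolet poles are cancelled by counterterm graphs with fewer loops, and these are constant on $M$. An infrared pole in a matching coefficient must correspond to an ultraviolet pole of the low-energy theory. At this order that theory has no coupling of positive mass dimension, so it cannot renormalise a potential.

### 2.3 Inequivalent vacua and an enhanced-symmetry point

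The vacua in $M$ are not all equivalent. They are distinguished by the matrix

$$\mathcal N=\frac1{v^2}\sum_{i<j}(\Gamma_{ij}\psi_0)(\Gamma_{ij}\psi_0)^T , \tag{9}$$

whose image is the space of NGB directions. The traces of $\mathcal N$, $\mathcal N^2$ and $\mathcal N^3$ are constant on $M$ by Eq. (1). We now exhibit a path along which $\operatorname{tr}\mathcal N^4$ varies, using the stabiliser formalism of quantum codes [15].

Define

$$X=\Gamma_{1,2,5,6},\quad X'=\Gamma_{11,13,15,17},\quad Z=\Gamma_{1,3,11,12},\quad Z'=\Gamma_{5,7,9,17},$$

and consider the seven matrices

$$\Gamma_{1,2,3,4},\quad \Gamma_{5,6,7,8},\quad \Gamma_{5,6,9,10},\quad \Gamma_{11,12,13,14},\quad \Gamma_{11,12,15,16},\quad XX',\quad ZZ' . \tag{10}$$

These are commuting symmetric involutions, and all their non-trivial products are traceless. Their common $+1$ eigenspace thus has dimension $256/2^7=2$.

The matrices $X$ and $Z$ commute with all seven and anticommute with each other. We can therefore choose an orthonormal basis $e_\pm$ of this eigenspace with $Xe_\pm=\pm e_\pm$ and $Ze_+=e_-$. Set

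$$\psi(\theta)=v\,(\cos\theta\,e_++\sin\theta\,e_-). \tag{11}$$

Every $\Gamma_i$ anticommutes with at least one matrix in Eq. (10). Hence $A_i=0$ and $\psi(\theta)\in M$.

In App. B we find

$$\operatorname{tr}\mathcal N^4=1582-72\sin^2 4\theta . \tag{12}$$

We also show there that $\psi'(0)$ is orthogonal to all NGB directions at $\psi_*=\psi(0)$, and that $\mathcal N$ has rank 98 at $\psi_*$. The unbroken group at $\psi_*$ thus has dimension $136-98=38$.

To identify it, split the vector indices into $1,\dots,10$ and $11,\dots,17$. Under $\mathrm{Spin}(10)\times\mathrm{Spin}(7)$ we have $\mathbb R^{256}=\mathbb C^{16}\otimes\mathbb R^8$. The first three matrices in Eq. (10), together with $X$, select a weight vector of the $\mathbf{16}$, which is invariant under SU(5). The next two, together with $X'$, select a real spinor of Spin(7), which is invariant under $G_2$. Since $24+14=38$, the unbroken algebra is that of

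$$H=\mathrm{SU}(5)\times G_2 .$$

Writing $[\mathbf R]$ for a complex representation viewed as a real one,

$$\mathbf{256}=\big(\mathbf 1+\mathbf 1+[\mathbf 5]+[\mathbf{10}]\big)\otimes(\mathbf 1+\mathbf 7).$$

The heavy modes are the radial singlet and the branching of the $\mathbf{17}$. The NGBs are the branching of the broken generators. The accidents are what remains:

| Modes | Representation of $H$ | Number |
|---|---|---|
| heavy | $(\mathbf1,\mathbf1)+([\mathbf5],\mathbf1)+(\mathbf1,\mathbf7)$ | 18 |
| NGBs | $(\mathbf1,\mathbf1)+([\mathbf{10}],\mathbf1)+(\mathbf1,\mathbf7)+([\mathbf5],\mathbf7)$ | 98 |
| accidents | $([\mathbf{10}],\mathbf7)$ | 140 |

The gradient of a $G$-invariant function on $M$ is, at $\psi_*$, an $H$-singlet orthogonal to the NGB directions. No such vector exists, so $\psi_*$ is a critical point of $U$ at every order.

The accidents form one irreducible real representation, so by Schur's lemma they share a common mass. It can be computed along the path (11):

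$$m_{\rm acc}^2=\frac1{v^2}\,\frac{d^2U^{(5)}}{d\theta^2}\Big|_{\theta=0}+\text{higher loops}. \tag{13}$$

## 3 Coupling to fermions: five-loop lifting of the flat directions

In the purely scalar theory, Eq. (13) is a combination of five-loop vacuum integrals that we have not evaluated. We now add fermions, for which a non-zero mass can be established analytically.

### 3.1 Spectrum and four-loop flatness

Take left-handed Weyl fermions $\xi\sim(\mathbf{256},\mathbf N_f)$ and $\chi\sim(\mathbf{17},\overline{\mathbf N}_f)$ of $G\times\mathrm U(N_f)$. Mass terms are forbidden, and the only new renormalisable interaction is

$$\mathcal L\supset-y\,\chi_i\,(\psi^T\Gamma_i\xi)+\text{h.c.}, \tag{14}$$

with $y>0$ after a rephasing. The scalar potential is still given by Eq. (2).

In each flavour, $\chi_i$ pairs with $\xi_i=\psi_0^T\Gamma_i\xi/v$ into a Dirac fermion of mass $m=yv$. The components $\xi_\perp=(\mathbb 1-\Pi_\delta)\xi$ stay massless, and $\mathrm U(N_f)$ forbids mass terms and Yukawa couplings among them.

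The fermion propagators are built from $\delta_{ij}$, $\mathbb 1$, $\Pi_\delta$ and $\Gamma_i\psi_0$, and the new vertex is $\Gamma_i$. All of these are networks without cycles. The arguments of Sec. 2.2 therefore apply unchanged: $U$ is constant through four loops for all $y$ and $N_f$, and the non-constant part of $U^{(5)}$ is finite.

### 3.2 The five-loop potential

Each closed fermion loop gives a factor $N_f$, so $U^{(5)}$ is a polynomial in $N_f$. Shrinking the fermion loops to points turns a five-loop graph with $n$ of them into a scalar graph with $5-n$ loops. The $N_f^5$ and $N_f^4$ terms thus come from the tree and one-loop graphs of the scalar action obtained by integrating out the fermions.

Since $\psi^T\Gamma_i\Gamma_j\psi=S\,\delta_{ij}$ for every $\psi$, the fermionic one-loop potential depends only on $S$. Its only effect on the background is to rescale $\psi_0$ by a factor that is the same everywhere on $M$. The $N_f^5$ term is therefore constant. The $N_f^4$ term is contained in the determinant of scalar fluctuations, including their fermionic self-energy.

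For a fluctuation $\eta$ orthogonal to $\psi_0$, Eq. (14) gives the interaction

$$-y\,\chi_iY_{ij}\xi_j-y\,\chi_i(\eta^T\Gamma_i\xi_\perp)+\text{h.c.},\qquad Y_{ij}=\eta^T\Gamma_{ij}\psi_0/v .$$

The matrix $Y$ is real and antisymmetric, so the first term is a pseudoscalar coupling to the massive fermions. Its squared strength is $\operatorname{tr}YY^T=2\eta^T\mathcal N\eta$. The second term couples a massive to a massless fermion, with squared strength $17\,\eta^T\eta-2\eta^T\mathcal N\eta$.

At Euclidean momentum $P$, the self-energy is then

$$\Sigma=N_f\big[17\,\Sigma_{m0}\,\mathbb 1+2(\Sigma_{mm}-\Sigma_{m0})\,\mathcal N\big]+(\dots)\,\Pi_\lambda . \tag{15}$$

With $k'=k+P$, the two loop functions are

$$\Sigma_{mm}=-4y^2\!\int_k\frac{k\cdot k'+m^2}{(k^2+m^2)(k'^2+m^2)}=-2y^2\big[2T-P^2B(m,m)\big],$$

$$\Sigma_{m0}=-4y^2\!\int_k\frac{k\cdot k'}{(k^2+m^2)\,k'^2}=-2y^2\big[T-(P^2+m^2)B(m,0)\big],$$

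where $T=\int_k(k^2+m^2)^{-1}$ and $B(m_1,m_2)=\int_k[(k^2+m_1^2)(k'^2+m_2^2)]^{-1}$.

The divergences cancel in the difference. With a Feynman parameter and $z=P^2/m^2$,

$$\Sigma_{mm}-\Sigma_{m0}=\frac{y^2}{8\pi^2}\,P^2\,\beta(z), \tag{16}$$

$$\begin{aligned}\beta(z)&=\Big(1+\frac1z\Big)\int_0^1\!dx\,\log(1+xz)-\int_0^1\!dx\,\log\big(1+x(1-x)z\big)-1\\&=\Big(1+\frac1z\Big)^2\log(1+z)-\frac1z-2\sqrt{1+\frac4z}\;\operatorname{arsinh}\frac{\sqrt z}{2}.\end{aligned}$$

The function $\beta$ is real and continuous, with $\beta(0)=-\frac12$ and $\beta(z)\simeq-2/z$ at large $z$. Hence

$$I=\int_0^\infty dz\,z\,\beta(z)^4 \tag{17}$$

is finite and strictly positive.

On $M$, the matrix $\mathcal N$ annihilates $\psi_0$ and every $\Gamma_i\psi_0$. The heavy block of the determinant therefore decouples and is constant. The light block contributes

$$\frac12\int\!\frac{d^4P}{(2\pi)^4}\,\operatorname{tr}\log\Big[1+\alpha(P)+\frac{N_fy^2}{4\pi^2}\,\beta(z)\,\mathcal N\Big],$$

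where $\alpha=O(N_f)$ is proportional to the identity and independent of the point of $M$.

Expand the logarithm in $N_f$. Terms with at most three factors of $\mathcal N$ are constant on $M$. The term with four factors is already of order $N_f^4$, so it receives no correction from $\alpha$ or from the rescaling of $\psi_0$. We obtain

$$U^{(5)}=\text{const}-\frac{I\,m^4}{128\pi^2}\Big(\frac{N_fy^2}{4\pi^2}\Big)^4\operatorname{tr}\mathcal N^4+O(N_f^3). \tag{18}$$

### 3.3 The accident mass

By Eq. (12), the second derivative of $\operatorname{tr}\mathcal N^4$ at $\theta=0$ is $-2304$. Inserting Eq. (18) into Eq. (13), the five-loop mass of the 140 accidents at $\psi_*$ is

$$\boxed{\,m_{\rm acc}^2=\frac{y^{12}v^2}{(16\pi^2)^5}\Big[73728\,I\,N_f^4+c_3N_f^3+c_2N_f^2+c_1N_f+c_0\Big]\,} \tag{19}$$

Here the $c_n$ are finite and depend at most on the ratios $\lambda/y^2$ and $\delta/y^2$.

Fix these ratios. Since $I>0$, the bracket vanishes for at most four values of $N_f$, and it is positive for all sufficiently large $N_f$. For any such $N_f$, higher loops can be made negligible by scaling $\lambda$, $\delta$ and $y^2$ to zero together. The point $\psi_*$ is then a local minimum, isolated up to $G$-transformations, and the accident mass arises at exactly five loops. In particular, the flatness proved in Secs. 2.2 and 3.1 does not in general extend to a fifth loop.

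## 4 A gauged model for every loop order

It matters that Spin(17) is global. If it were gauged, the squared vector masses would be proportional to the eigenvalues of $\mathcal N$, which vary on $M$. A fully gauged answer to the question of Refs. [4, 5] can be obtained with many multiplets instead. The construction applies collective breaking [11] to an Abelian gauge theory, in a spirit similar to Ref. [12].

Fix $L\ge2$. Take a polygon with $2L-2$ vertices and join opposite vertices. This gives a trivalent graph with $L$ loops which stays connected when any one edge is cut. Insert a bivalent vertex in the middle of every edge. The new graph has $5L-5$ vertices $w$, and each of its edges $e$ joins a trivalent vertex $a$ to a bivalent vertex $b$.

To each edge assign a gauge group $\mathrm U(1)_e$ and a complex scalar $\sigma_e$ of unit charge under it. To each vertex assign a complex scalar $\phi_w$. Under the groups of the adjacent edges, $\phi_a$ has charge $-1$ and $\phi_b$ has charge $+1$.

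Consider a monomial containing a net number $n_w$ of the field $\phi_w$. It is gauge invariant only if the net number of $\sigma_e$ is $n_a-n_b$ on every edge. Its degree is therefore at least

$$\sum_w|n_w|+\sum_e|n_a-n_b| .$$

If $n$ is a non-zero constant, the first sum is at least five. If $n$ is not constant, the second sum is at least two, so a renormalisable term needs $\sum_w|n_w|\le2$. When $\sum_w|n_w|=2$, the second sum is at least three, which is again too large. The most general renormalisable potential is thus

$$V=V_0\big(|\phi_w|^2,|\sigma_e|^2\big)+\Big[\sum_ah_a\,\phi_a\prod_{e\ni a}\sigma_e+\sum_b\kappa_b\,\phi_b\prod_{e\ni b}\sigma_e^*+\text{h.c.}\Big]. \tag{20}$$

For generic masses, a continuous symmetry can only rephase the fields. The couplings $h_a$ and $\kappa_b$ restrict these rephasings to exactly the gauge group.

For an open set of couplings, the minimum has all $\langle\phi_w\rangle\neq0$, while all $\sigma_e$ are heavy and have no expectation value. Every phase of the $\phi_w$ is then flat, and all are eaten except

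$$\vartheta=\sum_w\arg\phi_w .$$

This is an accident.

Treating the couplings as spurions of the rephasings, the potential can depend on $\vartheta$ only through $\prod_a(h_a\phi_a)\prod_b(\kappa_b\phi_b)$. A graph that depends on $\vartheta$ must therefore contain all $2L-2$ couplings $h_a$, or all their conjugates.

Include the terms $\kappa_b\langle\phi_b\rangle$ in the propagators, so that every interaction vertex has $k\ge3$ quantum legs. The number of loops is then

$$1+\sum_{\rm vertices}\Big(\frac k2-1\Big)\ge1+\frac{2L-2}{2}=L .$$

Equality holds only for the original trivalent graph and its conjugate. Each line of that graph is an off-diagonal propagator. Up to a constant phase it equals

$$\frac{|\kappa_b\langle\phi_b\rangle|}{(p^2+m_{b+}^2)(p^2+m_{b-}^2)},$$

where $m_{b\pm}^2>0$ are the mass eigenvalues of the two fields $\sigma_e$ adjacent to $b$. The momentum integral converges and its integrand is positive. The leading potential is therefore $-\Lambda^4\cos(\vartheta-\vartheta_0)$ with $\Lambda\neq0$, and the accident becomes massive at exactly $L$ loops.

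## 5 Conclusions

The one-loop hierarchy found in Refs. [4, 5] is not a limit of the accident mechanism. One real spinor of Spin(17), with its most general renormalisable potential, has at least 102 flat directions that survive four loops of radiative corrections.

Three properties are responsible. The Clifford algebra makes the heavy spectrum constant on the vacuum manifold. It also ensures that an $L$-loop graph can resolve only invariants of degree at most $2(L-1)$. Finally, no invariant of degree below eight distinguishes the vacua.

With enough fermion flavours, the flat directions are lifted at five loops. There is then a local minimum preserving $\mathrm{SU}(5)\times G_2$, with the accident mass given by Eq. (19). In gauged models with many multiplets, every loop order $L\ge2$ can be realised.

Several questions remain. We have not evaluated the five-loop coefficient of the purely scalar model, so for that model we have shown only that the mass arises at five loops at the earliest. We have not determined whether $\psi_*$ is the global minimum of Eq. (18). It is also open whether a single multiplet of a fully gauged group can give more than one loop of suppression.

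## Appendix A: Invariants of degree at most six

There are no invariants of odd degree, since $-\mathbb 1\in G$. Multiplication by $S$ maps invariants of degree two and four injectively into those of degree six. To prove Eq. (1), it is thus enough to show that there are exactly two sextic invariants, since $S^3$ and $SA^2$ are independent.

The spinor character is $\mathrm{ch}(g)=\prod_{j=1}^8 2\cos(\theta_j/2)$. The number of sextic invariants is

$$n_6=\frac1{720}\sum_{\pi\in S_6}D_\pi,\qquad D_\pi=\int_G dg\prod_{\text{cycles }c\text{ of }\pi}\mathrm{ch}\big(g^{|c|}\big).$$

With $u=2\cos\theta$, the product $f_\pi(u)=\prod_c2\cos(|c|\theta/2)$ is a monic cubic polynomial. Then $D_\pi$ is the average of $\prod_jf_\pi(u_j)$ with the normalised Weyl measure, proportional to

$$\prod_{j<k}(u_j-u_k)^2\prod_j\sin^2(\theta_j/2)\,d\theta_j .$$

The monic orthogonal polynomials for the weight $\sin^2(\theta/2)\,d\theta$ are

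$$p_k(u)=\frac{\sin(k+\frac12)\theta}{\sin\frac\theta2},\qquad p_0=1,\quad p_1=u+1,\quad p_{k+1}=up_k-p_{k-1}.$$

Write $\mathbf p=(p_8,p_9,p_{10})$. The determinant formula for averages of characteristic polynomials [16] states that, if $f_\pi$ has roots $x_1,x_2,x_3$,

$$D_\pi=\frac{\det[\mathbf p(x_1),\mathbf p(x_2),\mathbf p(x_3)]}{(x_2-x_1)(x_3-x_1)(x_3-x_2)} .$$

Repeated roots are treated by taking limits. The recursion gives the following data:

| $u$ | $\mathbf p$ | $\mathbf p'$ | $\mathbf p''/2$ |
|---|---|---|---|
| $-2$ | $(1,-1,1)$ | $(-36,45,-55)$ | $(210,-330,495)$ |
| $0$ | $(1,1,-1)$ | $(-4,5,5)$ | $(-10,-10,15)$ |
| $1$ | $(1,-1,-2)$ | $(9,9,-1)$ | not needed |

For the irrational roots we use

$$\begin{aligned}\mathbf p&\equiv(1,\ u+1,\ u+1)&&\bmod\ u^2-2,\\ \mathbf p&\equiv(-u-1,\ -1,\ 1)&&\bmod\ u^2-u-1,\\ \mathbf p&\equiv(-u-2,\ -u-2,\ -u-1)&&\bmod\ u^2-3.\end{aligned}$$

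The resulting determinants are:

| Cycle type | Class size | $f_\pi$ | $D_\pi$ |
|---|---|---|---|
| $1^6$ | 1 | $(u+2)^3$ | 285 |
| $2\,1^4$ | 15 | $u(u+2)^2$ | 5 |
| $2^2\,1^2$ | 45 | $u^2(u+2)$ | 5 |
| $2^3$ | 15 | $u^3$ | 45 |
| $3\,1^3$ | 40 | $(u-1)(u+2)^2$ | $-3$ |
| $3\,2\,1$ | 120 | $u(u-1)(u+2)$ | $-1$ |
| $3^2$ | 40 | $(u-1)^2(u+2)$ | 6 |
| $4\,1^2$ | 90 | $(u^2-2)(u+2)$ | 1 |
| $4\,2$ | 90 | $u(u^2-2)$ | 1 |
| $5\,1$ | 144 | $(u^2-u-1)(u+2)$ | 0 |
| $6$ | 120 | $u(u^2-3)$ | 0 |

The weighted sum is

$$285+75+225+675-120-120+240+90+90=1440,$$

so $n_6=2$.

## Appendix B: The matrix $\mathcal N$ along the path of Sec. 2.3

Each unit vector $t_{ij}=\Gamma_{ij}\psi(\theta)/v$ is a joint eigenvector of the seven matrices in Eq. (10). An eigenvalue is $-1$ precisely when the matrix contains exactly one of the indices $i,j$.

Group the 136 pairs $(i,j)$ into classes with the same seven eigenvalues. Different classes are orthogonal. No pair has all eigenvalues $+1$, so every $t_{ij}$ is orthogonal to $\psi'(\theta)$, as claimed in Sec. 2.3.

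If two pairs differ by a product of the matrices (10), their vectors agree up to a sign. If they differ by such a product times $X$ or $Z$, their overlap is $\pm c$ or $\pm s$ respectively, where $c=\cos2\theta$ and $s=\sin2\theta$. Each class thus consists, up to signs, of $n_1$ copies of one vector and $n_2$ copies of another:

| Number of classes | $(n_1,n_2)$ | Overlap | Example |
|---|---|---|---|
| 1 | $(2,3)$ | $c$ | $(1,2),(3,4)\ \big\vert\ (5,6),(7,8),(9,10)$ |
| 1 | $(2,3)$ | $s$ | $(1,3),(2,4)\ \big\vert\ (11,12),(13,14),(15,16)$ |
| 6 | $(2,1)$ | $c$ | $(13,15),(14,16)\ \big\vert\ (11,17)$ |
| 6 | $(2,1)$ | $s$ | $(7,9),(8,10)\ \big\vert\ (5,17)$ |
| 12 | $(1,1)$ | $c$ | $(1,5)\ \big\vert\ (2,6)$ |
| 12 | $(1,1)$ | $s$ | $(1,11)\ \big\vert\ (3,12)$ |
| 1 | $(2,0)$ | none | $(1,4),(2,3)$ |
| 40 | $(1,0)$ | none | $(1,17)$; or $(5,11)$ |

The third and fourth rows contain the remaining pairs within $\{11,\dots,17\}$ and within $\{5,\dots,10,17\}$. The fifth and sixth rows pair an index in $\{1,\dots,4\}$ with one in $\{5,\dots,10\}$ and in $\{11,\dots,16\}$ respectively. The last row contains the 4 pairs $(i,17)$ with $i\le4$ and the 36 pairs with $5\le i\le10<j\le16$. The total is $5+5+18+18+24+24+2+40=136$.

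A class with overlap $x$ contributes to $\mathcal N$ the non-zero eigenvalues of

$$\begin{pmatrix}n_1&\sqrt{n_1n_2}\,x\\ \sqrt{n_1n_2}\,x&n_2\end{pmatrix}.$$

The trace of the fourth power of this matrix is

$$n_1^4+n_2^4+4n_1n_2(n_1^2+n_1n_2+n_2^2)\,x^2+2n_1^2n_2^2\,x^4 .$$

Summing over the table gives

$$\operatorname{tr}\mathcal N^4=502+936\,(c^2+s^2)+144\,(c^4+s^4)=1582-72\sin^24\theta ,$$

which is Eq. (12). At $\theta=0$ the non-zero eigenvalues of $\mathcal N$ are $5,3,2,1$, with multiplicities $1,7,20,70$. The rank is therefore 98.
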